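\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4-1}
\usepackage{bm}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Repulsive three-body and arbitrary multibody interactions\\ mediated by a driven Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In its lowest dressed state, a coherently driven condensate has a mean-field three-body interaction that can only be attractive. We show theoretically that the same condensate, used as a bath, gives a second condensate a three-body interaction of either sign. The effect remains of mean-field strength, needs no lattice, and opens no two-body loss channel. We obtain the coupling in closed form at any Rabi frequency. For $^{87}$Rb in driven $^{39}$K, we estimate a repulsive coupling eight times larger in magnitude than the attractive one of $^{39}$K at the same Rabi frequency. A two-level bath can also make a repulsive four-body term the leading interaction. More generally, we prove in mean-field theory that a bath with $M$ levels allows all couplings from three-body to $M$-body to be set independently to any real values.
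\end{abstract}

\maketitle

The pair interaction of ultracold atoms can be given almost any strength and either sign with a Feshbach resonance \cite{Chin10}. No comparable tool exists for the higher terms of the equation of state. A repulsive three-body term is of special interest, since it can balance a two-body attraction and turn a dilute gas into a liquid \cite{Bulgac02}. However, the natural three-body interaction of atoms is weak and competes with recombination, and its sign is imposed by the interatomic potentials. It was recently found to be attractive in $^7$Li \cite{Li26}. Proposals for controlling it rely on optical lattices \cite{Daley14,Petrov14lattice}, narrow two-body zero crossings \cite{Pricoupenko19}, or shielded molecules \cite{Yang26}.

A simpler method is to Rabi-couple two internal states. Hammond, Lavoine, and Bourdel showed that the spin composition then adapts to the density, which produces a large mean-field three-body coupling $g_3\propto-1/\Omega$, with $\Omega$ the Rabi frequency \cite{Hammond22}. Later work gave its few-body interpretation \cite{Tiengo25} and measured the saturation of the interaction at high density \cite{Eid25}. This coupling is of second order in the pair interaction and is therefore attractive \cite{Petrov23}. A repulsive term does arise from quantum fluctuations \cite{Petrov14,Lavoine21,Tiengo25}, but it is smaller by a factor of order $a\sqrt{m\Omega/\hbar}$, where $a$ is a scattering length and $m$ the atomic mass. The upper dressed state has a repulsive mean-field term, but it decays through two-body collisions \cite{Hammond22,Sanz22}.

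Interactions can also be mediated by a surrounding medium. A Fermi sea induces a three-boson coupling proportional to the cube of the boson-fermion coupling \cite{Chui04}. An undriven scalar condensate induces one only beyond the mean field \cite{Naidon20}, where quantum fluctuations lead to mixed bubbles in a narrow range of parameters \cite{Naidon21}. Such bubbles have lately been predicted at the mean-field level in a mixture of two spin-1 gases \cite{Le26}.

In this letter, we combine these two ideas and use the driven condensate as the medium. A second condensate, called the probe, digs a hole in this bath. A cubic energy is odd in the density change, so the attraction in the bath becomes a repulsion in the probe. It is amplified if each probe atom displaces several bath atoms. We first explain why an isolated driven gas cannot give this result. We then solve the two-level bath, evaluate the effect for a potassium-rubidium mixture, and construct drives that realize any prescribed finite set of multibody couplings. The work is theoretical. All derivations concern zero-temperature Gross-Pitaevskii theory with density-density contact interactions.

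Our starting point is a condensate with $M$ internal levels, amplitudes $\phi_i$, densities $n_i=|\phi_i|^2$, and total density $n$. In the rotating frame, its energy density is
\be
\mathcal{E}(\phi)=\phi^\dagger h\phi+\tfrac12\,\bm n\cdot\hat g\,\bm n , \label{bath}
\ee
where $h$ contains the detunings and Rabi couplings and $\hat g=(g_{ij})$ the two-body coupling constants. For two levels, $h_{\up\up}=-h_{\dn\dn}=\hbar\delta/2$ and $h_{\up\dn}=-\hbar\Omega/2$. For a fixed spinor $\phi/\sqrt n$, the energy per particle is an affine function of $n$. Its minimum over all spinors is thus concave in $n$. Whatever the number of levels and the drive, the first nonzero coupling beyond the two-body one is consequently attractive in the ground state.

The upper dressed state does not help in a uniform gas, because of the unstable avoided crossing described in Ref.~\cite{Bernier14}. Around a real stationary $\phi$, the Bogoliubov energies squared are the eigenvalues of $(\epsilon+A)(\epsilon+A+2W)$. Here $\epsilon$ is the kinetic energy, $A=h+\mathrm{diag}(\hat g\bm n)-\mu$ with $\mu$ the chemical potential, and $W_{ij}=\phi_ig_{ij}\phi_j$. In the upper state, $A$ has eigenvalues $0$ and $-\Delta<0$, and in its eigenbasis the product is
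\be
\begin{pmatrix}\epsilon(\epsilon+2W_{00})&2\epsilon W_{01}\\ 2(\epsilon-\Delta)W_{01}&(\epsilon-\Delta)(\epsilon-\Delta+2W_{11})\end{pmatrix}.
\ee
For $\|W\|\ll\Delta$, the diagonal elements cross at $\epsilon\approx\Delta/2$, where the off-diagonal ones have opposite signs. The mode energies are then $\Delta/2\pm i|W_{01}|$. The three-body energy per particle is only the second-order shift $W_{01}^2/\Delta$, so the instability is much faster than the dynamics one hopes to observe.

We therefore leave the driven gas in its lowest state and immerse in it a probe condensate of mass $m_p$, wave function $\psi$, and density $\rho=|\psi|^2$. Probe atoms interact with each other through $g_p$ and with bath level $i$ through $u_i$. The bath is much larger than the probe cloud, so that its chemical potential $\mu_0$ is fixed. Far from the probe, it has densities $\bm n^0$, total density $n^0$, and pressure $P_0$. Letting the bath relax and removing the one-body shift $\rho\,\bm u\cdot\bm n^0$, we obtain the energy density of the probe,
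\be
\begin{split}
F(\rho)={}&\tfrac12g_p\rho^2+P_0\\
&+\min_\phi\left[\mathcal{E}(\phi)-\mu_0n+\rho\,\bm u\cdot(\bm n-\bm n^0)\right].
\end{split}\label{F}
\ee
The minimum is global when $\hat g$ is positive definite. For a metastable bath, such as the gas of Ref.~\cite{Hammond22}, it is the local minimum connected to $\bm n^0$. We define the $k$-body couplings by $F=\sum_{k\ge2}G_k\rho^k/k$, the normalization used for $g_2$ and $g_3$ in Ref.~\cite{Hammond22}.

Two general properties justify the use of $F$ as an equation of state. The first is stability. Consider a uniform mixture with $F''(\rho)>0$. Its grand potential is minimal with respect to $\phi$ by construction, and locally minimal with respect to $\rho$ by convexity. The kinetic energy then makes its second variation positive definite at every nonzero momentum. All these Bogoliubov modes thus have real positive energies. There is no dynamical instability, and energy conservation forbids two condensate atoms to scatter into a pair of excitations. The two-body loss channel of the upper dressed state is absent.

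The second property is locality. Let $E[\psi]$ be the full Gross-Pitaevskii energy for a nonuniform probe, with the same subtractions as in Eq.~(\ref{F}) and minimized over the bath fields. With $T=\int\hbar^2|\nabla\psi|^2/2m_p$, we have
\be
T+\int F(|\psi|^2)\le E[\psi]\le(1+\eta)\,T+\int F(|\psi|^2). \label{bounds}
\ee
The lower bound follows by dropping the kinetic energy of the bath. For the upper bound, we use the trial fields $\phi_i=\sqrt{n_i(\rho)}$ given by the minimizer in Eq.~(\ref{F}), which is real and positive in all cases below. Since $|\nabla\rho|^2\le4\rho|\nabla\psi|^2$, their kinetic energy is at most $\eta T$, where $\eta$ is the maximum over the cloud of $(m_p/m)\rho\sum_i(dn_i/d\rho)^2/n_i$. This number vanishes linearly with the peak probe density. A dilute probe at equilibrium therefore behaves as a scalar condensate with contact couplings $G_k$.

We now calculate these couplings for two levels, with arbitrary scattering lengths and $\Omega>0$. The drive locks the relative phase and contributes $-\hbar\Omega\sqrt{n_\up n_\dn}$, the only term of the energy that is not a polynomial of degree two in the densities. We set $\bm v=\bm n-\bm n^0$, $J=\hbar\Omega(n^0_\up n^0_\dn)^{1/2}$, and
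\be
s=\frac12\bigg(\frac{v_\up}{n^0_\up}+\frac{v_\dn}{n^0_\dn}\bigg),\quad d=\frac12\bigg(\frac{v_\up}{n^0_\up}-\frac{v_\dn}{n^0_\dn}\bigg).
\ee
The Rabi energy is then $-J\sqrt{(1+s)^2-d^2}$. The linear terms of the pure bath cancel at equilibrium. To fourth order in $\bm v$, the bracket in Eq.~(\ref{F}) is $-P_0$ plus
\be
\tfrac12\bm v\cdot K\bm v+\rho\,\bm u\cdot\bm v-\frac J2sd^2+\frac J8d^2(4s^2+d^2), \label{expansion}
\ee
where $\bm v\cdot K\bm v=\bm v\cdot\hat g\bm v+Jd^2$. We assume a stable bath, {\it i.e.}, a positive definite $K$. The minimum lies at $\bm v=-\rho\,\bm r+\rho^2K^{-1}\bm q+O(\rho^3)$. Here $\bm r=K^{-1}\bm u$ counts the bath atoms expelled by one probe atom, and $\bm q$ is the gradient of $Jsd^2/2$ at $\bm v=\bm r$. Substitution gives
\begin{gather}
G_2=g_p-\bm u\cdot\bm r,\qquad G_3=\tfrac32Js\,d^2, \label{G23}\\
G_4=\tfrac12Jd^2(4s^2+d^2)-2\,\bm q\cdot K^{-1}\bm q, \label{G4}
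\end{gather}
where $s$ and $d$ are from now on evaluated at $\bm v=\bm r$, and $q_{\up,\dn}=Jd(d\pm2s)/4n^0_{\up,\dn}$. No expansion in $\Omega$ or $1/\Omega$ has been made. The expression of $G_2$ is the usual induced attraction added to $g_p$. That of $G_3$ gives a simple rule for $d\neq0$: the three-body interaction is repulsive if the probe lowers the product $n_\up n_\dn$, and attractive if it raises it. Reversing $\bm u$ reverses $G_3$ at constant $G_2$.

The sign can even be switched by the detuning alone. Suppose that $\hat g$ is positive definite and that the two components of $\bm p=\hat g^{-1}\bm u$ have opposite signs. For $u_\up=u_\dn\neq0$, this holds when $0<g_{\up\up}<g_{\up\dn}<\sqrt{g_{\up\up}g_{\dn\dn}}$. For a weak drive, $\bm r=\bm p+O(J)$, so that $s$ crosses zero as $\delta$ scans the ratio $n^0_\up/n^0_\dn$. At the crossing, $G_3=0$ and $d\neq0$, and Eq.~(\ref{G4}) gives $G_4=Jd^4/2+O(J^2)>0$. Choosing $g_p=\bm u\cdot\bm r$ then leaves a gas whose leading interaction is a four-body repulsion. This situation was previously proposed on a lattice \cite{Petrov14lattice}, and the concavity argument excludes it at the mean-field level in an isolated driven gas.

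Let us specialize to the bath of Ref.~\cite{Hammond22}, for which $g_{\up\up}=g_{\dn\dn}=g$ and $\bar g=(g-g_{\up\dn})/2>0$, and to $u_\up=u_\dn=u>0$. The two signs of $\delta$ are equivalent and we take $\delta>0$. With $\phi=\sqrt n\,(\sin\frac\theta2,\cos\frac\theta2)$, Eq.~(\ref{bath}) becomes
\be
\frac{\mathcal E}{n}=-\frac\hbar2(\Omega\sin\theta+\delta\cos\theta)+\frac n2(g-\bar g\sin^2\theta).
\ee
This is strictly convex in $\cos\theta$, and its minimum obeys \cite{Eid25}
\be
\delta/\Omega=\cot\theta+2\gamma\cos\theta,\qquad\gamma=\bar gn/\hbar\Omega. \label{angle}
\ee
The chemical potential $d\mathcal E/dn$ and the pressure follow as
\be
\mu=(g-\bar g)n-\frac{\hbar\Omega}{2\sin\theta},\quad P=\frac{n^2}2(g-\bar g\sin^2\theta). \label{muP}
\ee
Equation (\ref{angle}) gives $d\theta/dn=2\bar g\cos\theta\sin^2\theta/(\hbar\Omega Z)$, with $Z=1+2\gamma\sin^3\theta$. Differentiating $\mu$ twice, we get
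\begin{gather}
\kappa\equiv\frac{d\mu}{dn}=g-\bar g+\frac{\bar g\cos^2\theta}{Z}, \label{kappa}\\
\frac{d\kappa}{dn}=-\frac{6\bar g^2}{\hbar\Omega}\,\frac{\sin^3\theta\cos^2\theta\,(1+2\gamma\sin\theta)}{Z^3}<0. \label{kappap}
\end{gather}
If $g<\bar g$, all minimizations are restricted to the interval of densities where $\kappa>0$, which must contain $n^0$. The probe simply lowers the local chemical potential of the bath to $\mu_0-u\rho$, and therefore
\be
F=\tfrac12g_p\rho^2-un^0\rho+P_0-P(\mu_0-u\rho). \label{Fsym}
\ee
It follows that $F''=g_p-u^2/\kappa$ and $F'''=-(u/\kappa)^3d\kappa/dn$. Evaluating all bath quantities at $n^0$, we find $G_2=g_p-u^2/\kappa$ and
\be
G_3=\left(\frac u\kappa\right)^{3}\frac{3\bar g^2}{\hbar\Omega}\,\frac{\sin^3\theta\cos^2\theta\,(1+2\gamma\sin\theta)}{(1+2\gamma\sin^3\theta)^3}>0. \label{main}
\ee
For $\gamma\to0$, $\kappa$ and $\frac12d\kappa/dn$ tend to the constants $g_2$ and $g_3$ of Ref.~\cite{Hammond22}, and
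\be
G_2=g_p-u^2/g_2,\qquad G_3=-(u/g_2)^3\,g_3 .
\ee
The original tunability is preserved: $\delta/\Omega$ sets $G_2$, and $\Omega$ then sets $G_3$. The sign is now repulsive. Moreover, at $G_2=0$ the prefactor in Eq.~(\ref{main}) equals $(g_p/u)^3$, so the coupling is amplified whenever $g_p>u$.

This repulsion stabilizes a liquid, as can be shown without truncating $F$. The bath is completely expelled at $\rho_*=\Delta\mu/u$, where $\Delta\mu=\mu_0+\frac\hbar2\sqrt{\Omega^2+\delta^2}$. By Eq.~(\ref{kappap}), $F''$ increases strictly up to $\rho_*$. Beyond, it takes the larger value $g_p$, which we assume positive. If $G_2\ge0$, then $F\ge0$ and nothing binds. If $G_2<0$, the function
\be
\rho^2\frac{d}{d\rho}\frac F\rho=\int_0^\rho\rho'F''(\rho')\,d\rho'
\ee
first decreases from zero and then increases without bound. The energy per particle thus has a unique minimum $e_b<0$, at a density $\rho_b$ where $F''>0$. According to Eq.~(\ref{Fsym}), the same function equals $g_p\rho_*^2/2-P_0$ at $\rho_*$. The liquid therefore exists and contains both species if and only if
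\be
\kappa(n^0)<\frac{u^2}{g_p}<\frac{\Delta\mu^2}{2P_0}. \label{window}
\ee
This window is never empty. Indeed, $n(\mu)$ is strictly convex, so that $P_0<n^0\Delta\mu/2$ and $\Delta\mu/n^0>\kappa(n^0)$. For small $\gamma$ its width is $4|g_3|n^0/3$, which does not contain the small gas parameter that limits the bubbles of Ref.~\cite{Naidon21}. Near its lower edge, $\rho_b\approx-3G_2/4G_3$, as for the droplets of Ref.~\cite{Bulgac02}. Large finite clouds are bound as well. The lower bound in Eq.~(\ref{bounds}), together with the upper bound for a ball of density $\rho_b$ with an edge of fixed width, places the lowest energy of $N$ probe atoms between $Ne_b$ and $Ne_b+O(N^{2/3})$.

To estimate the size of the effect, we take $^{39}$K at 54.69\,G, where $g=37.4\,g_0$ and $\bar g=45.8\,g_0$ \cite{Hammond22}. Here $g_0=4\pi\hbar^2a_0/m$ and $a_0$ is the Bohr radius. The probe is $^{87}$Rb with a scattering length of $100\,a_0$. For the interspecies scattering length, we use the measured background value of $28.5\,a_0$ \cite{Wacker15} and assume that it applies to both potassium states \cite{noteu}. This gives $g_p=44.8\,g_0$ and $u=20.6\,g_0$. Thus $G_2$ vanishes for $\kappa=9.50\,g_0$, where $(u/\kappa)^3\approx10$. We choose $\Omega/2\pi=7$\,kHz and $\gamma=0.2$, {\it i.e.}, $n^0=1.8\times10^{20}$\,m$^{-3}$. Equations (\ref{kappa}), (\ref{angle}), and (\ref{main}) then yield $\cos^2\theta=0.454$, $\delta/\Omega=1.18$, and
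\be
G_3/\hbar\approx+2.6\times10^{-37}\ \mathrm{m^6\,s^{-1}}.
\ee
At the same Rabi frequency, the strongest attractive coupling of the potassium gas is $g_3/\hbar\approx-3.1\times10^{-38}$\,m$^6$\,s$^{-1}$. The repulsive coupling due to fluctuations is $3\bar g^3m^{3/2}/(8\pi\hbar^3\sqrt{2\hbar\Omega})$ in a resonantly driven symmetric gas with $g=\bar g$ \cite{Lavoine21,Tiengo25}. For the same $\bar g$ and $\Omega$, it is about 350 times smaller than $G_3$. At fixed $n^0$, condition (\ref{window}) holds for $0.91<\delta/\Omega<1.18$. This range spans 1.9\,kHz, well above the detuning stability of about 0.1\,kHz reached in Ref.~\cite{Eid25}.

The effects left out of the model can be estimated in the same example. At $G_2=0$, the probe chemical potential $F'(\rho)$ is entirely due to multibody terms, and it reaches $2\pi\hbar\times290$\,Hz at $\rho_*=0.67\,n^0$. The Lee-Huang-Yang shift of a rubidium gas at this density is about 8\% of that value. Recombination is not resonantly enhanced, since no scattering length is large. The potassium loss coefficient quoted in Ref.~\cite{Hammond22}, $3\times10^{-40}$\,m$^6$\,s$^{-1}$, corresponds to a rate of about 10\,s$^{-1}$ at the density $n^0$. The mixture also has heteronuclear inelastic processes, which we have not evaluated.

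We now show that additional bath levels give complete control. Let $M\ge3$, let $\hat g$ be positive definite, and let at most one component of $\bm p=\hat g^{-1}\bm u$ vanish. The scattering lengths are otherwise arbitrary and are kept fixed. We allow any real symmetric $h$, that is, Rabi couplings of either sign between all pairs of levels. The result is as follows.

{\it There is a $\lambda_0>0$, depending only on $\hat g$ and $\bm u$, such that for any $0<\lambda<\lambda_0$, any $t_3,\dots,t_M\in[-1,1]$, and any $n^0>0$, some drive $h$ has a ground state of density $n^0$ that induces exactly}
\be
G_k=\lambda\,t_k\,g_{11}\,(n^0)^{2-k},\qquad k=3,\dots,M. \label{theorem}
\ee
Any real values of $G_3,\dots,G_M$ can thus be reached, by fixing $\lambda$ and lowering $n^0$ until all $|t_k|\le1$. The remaining coupling $G_2$ is set by $g_p$, which enters no other $G_k$. As usual, the terms beyond order $M$ are negligible only at small $\rho/n^0$. Since $\lambda_0$ does not depend on the gas parameter, all these couplings are of mean-field order.

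For the proof, we use units in which $n^0=g_{11}=1$. We choose positive populations $n_i^0$ such that the numbers $x_i=p_i/n_i^0$ are distinct, which the assumption on $\bm p$ permits. Without Rabi coupling, the bath amplitudes would follow
\be
f_i(\rho)=\sqrt{n_i^0-p_i\rho}=\sqrt{n_i^0}\,\sum_{l\ge0}\binom{1/2}{l}(-x_i\rho)^l .
\ee
The Taylor coefficients of orders $0$ to $M-1$ form a basis of $\mathbb R^M$, because their determinant is a nonzero multiple of the Vandermonde determinant of the $x_i$. The dual basis $\bm e_0,\dots,\bm e_{M-1}$ satisfies $\bm e_k\cdot\bm f(\rho)=\rho^k+O(\rho^M)$. For real parameters $b=(b_2,\dots,b_{M-1})$, we define the drive by
\begin{gather}
h=\mu_0-\mathrm{diag}(\hat g\bm n^0)+\lambda\Lambda, \label{drive}\\
\Lambda=\bm w\bm w^T+\sum_{k=2}^{M-1}\bm e_k\bm e_k^T,\quad\bm w=\bm e_1+\sum_{k=2}^{M-1}b_k\bm e_k .
\end{gather}
The matrix $\Lambda$ is positive semidefinite, and its kernel is spanned by $\bm f(0)$. Completing the square in Eq.~(\ref{F}), with $P_0=\frac12\bm n^0\cdot\hat g\bm n^0$ and $\bm y=\bm n-\bm n^0+\rho\bm p$, we obtain
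\be
F=\tfrac12(g_p-\bm u\cdot\bm p)\rho^2+\min_\phi\left[\lambda\,\phi^\dagger\Lambda\phi+\tfrac12\bm y\cdot\hat g\bm y\right]. \label{squares}
\ee
Both terms in the bracket are nonnegative. At $\rho=0$ they vanish together only for $\phi=\bm f(0)$, up to a global phase, so this is the ground state of the bath. The minimum is nondegenerate: the first term fixes the relative phases and the second fixes the densities. The bracket also grows without bound at large $\phi$. For small $\rho$, the global minimizer is therefore unique up to a phase and close to $\bm f(0)$. It can be taken real and positive, by invariance under complex conjugation.

For positive $\phi$, the bracket is an analytic function of $(\bm n,\rho,\lambda,b)$, and its Hessian in $\bm n$ at $\lambda=0$ is the invertible matrix $\hat g$. By the implicit function theorem, its stationary value near $\bm n^0$ is analytic in $(\rho,\lambda,b)$ around $\rho=\lambda=0$. For small $\lambda>0$ and sufficiently small $\rho$, this value is the minimum in Eq.~(\ref{squares}). At $\lambda=0$, the stationary point is $\phi=\bm f(\rho)$, the value is zero, and its derivative with respect to $\lambda$ is $\bm f\cdot\Lambda\bm f$. The minimum thus has the form $\lambda S(\rho,\lambda,b)$, with $S$ analytic and
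\be
S(\rho,0,b)=\Big(\rho+\sum_{k=2}^{M-1}b_k\rho^k\Big)^2+\sum_{k=2}^{M-1}\rho^{2k}+O(\rho^{M+1}).
\ee
Let $S_k(\lambda,b)$ be the coefficient of $\rho^k$ in $S$. Equation (\ref{theorem}) amounts to $kS_k=t_k$ for $3\le k\le M$. At $\lambda=0$, $S_k$ equals $2b_{k-1}$ plus a polynomial in the $b_j$ with $j<k-1$. The equations can then be solved one after the other for any $t$, and their Jacobian matrix is triangular with a nonzero diagonal. A second use of the implicit function theorem extends this solution to small $\lambda$ and to nearby values of $t$. Finitely many such neighborhoods cover the cube $[-1,1]^{M-2}$, which provides a common $\lambda_0$ and completes the proof.

In conclusion, a driven condensate used as a bath lifts the sign restriction on drive-induced three-body interactions, while keeping their mean-field strength, their tunability, and the absence of two-body decay. Two levels suffice for an amplified three-body repulsion or for a leading four-body repulsion, and $M$ levels control every coupling up to order $M$. The price is that these interactions exist inside a medium, so that the resulting liquid is bound within the bath and not in vacuum. The concavity argument shows that an isolated driven gas offers no such liquid in its mean-field ground state.

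Several questions remain open. We have treated equilibrium states and their linear stability, whereas a rapidly moving probe would feel a retarded interaction and could emit sound into the bath. The drive (\ref{drive}) has Rabi energies proportional to the mean-field energy, and we have not optimized it against magnetic noise or estimated how $\lambda_0$ depends on $M$. Finally, Eq.~(\ref{F}) does not depend on the dimension, so the same method could be explored in waveguides, where three-body forces give rise to universal few-body bound states \cite{Guijarro18}.

\begin{thebibliography}{99}

\bibitem{Chin10}
C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Feshbach resonances in ultracold gases, Rev. Mod. Phys. {\bf 82}, 1225 (2010).

\bibitem{Bulgac02}
A. Bulgac, Dilute Quantum Droplets, Phys. Rev. Lett. {\bf 89}, 050402 (2002).

\bibitem{Li26}
Attractive elastic three-body interactions in $^7$Li, arXiv:2612.35820 (2026).

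\bibitem{Daley14}
A. J. Daley and J. Simon, Effective three-body interactions via photon-assisted tunneling in an optical lattice, Phys. Rev. A {\bf 89}, 053619 (2014).

\bibitem{Petrov14lattice}
D. S. Petrov, Elastic multibody interactions on a lattice, Phys. Rev. A {\bf 90}, 021601(R) (2014).

\bibitem{Pricoupenko19}
A. Pricoupenko and D. S. Petrov, Three-body interaction near a narrow two-body zero crossing, Phys. Rev. A {\bf 100}, 042707 (2019).

\bibitem{Yang26}
H. Yang and T. Karman, Tunable Three-Body Interactions in Microwave-Shielded Polar Molecules, arXiv:2610.41003 (2026).

\bibitem{Hammond22}
A. Hammond, L. Lavoine, and T. Bourdel, Tunable three-body interactions in driven two-component Bose-Einstein condensates, Phys. Rev. Lett. {\bf 128}, 083401 (2022).

\bibitem{Tiengo25}
S. Tiengo, R. Eid, and T. Bourdel, Three-body interactions in Rabi-coupled Bose gases: A perturbative approach, Phys. Rev. A {\bf 111}, 053319 (2025).

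\bibitem{Eid25}
R. Eid, S. Tiengo, M. L\'evy, and T. Bourdel, Saturating interaction in coherently coupled two-component Bose-Einstein condensates, arXiv:2507.21849 (2025).

\bibitem{Petrov23}
D. S. Petrov, Beyond-mean-field effects in mixtures: few-body and many-body aspects, arXiv:2312.05336 (2023).

\bibitem{Petrov14}
D. S. Petrov, Three-Body Interacting Bosons in Free Space, Phys. Rev. Lett. {\bf 112}, 103201 (2014).

\bibitem{Lavoine21}
L. Lavoine, A. Hammond, A. Recati, D. S. Petrov, and T. Bourdel, Beyond-mean-field effects in Rabi-coupled two-component Bose-Einstein condensate, Phys. Rev. Lett. {\bf 127}, 203402 (2021).

\bibitem{Sanz22}
J. Sanz, A. Fr\"olian, C. S. Chisholm, C. R. Cabrera, and L. Tarruell, Interaction control and bright solitons in coherently coupled Bose-Einstein condensates, Phys. Rev. Lett. {\bf 128}, 013201 (2022).

\bibitem{Chui04}
S. T. Chui and V. N. Ryzhov, Collapse transition in mixtures of bosons and fermions, Phys. Rev. A {\bf 69}, 043607 (2004).

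\bibitem{Naidon20}
P. Naidon, Polaron bubble stabilised by medium-induced three-body interactions, arXiv:2001.08352 (2020). Its treatment of the bubbles is superseded by Ref.~\cite{Naidon21}.

\bibitem{Naidon21}
P. Naidon and D. S. Petrov, Mixed Bubbles in Bose-Bose Mixtures, Phys. Rev. Lett. {\bf 126}, 115301 (2021).

\bibitem{Le26}
U. N. Le, H. P. U. Mai, H. B. Le, and H. Saito, Mixed bubbles in a binary mixture of spin-1 Bose-Einstein condensates, arXiv:2609.39231 (2026).

\bibitem{Bernier14}
N. R. Bernier, E. G. Dalla Torre, and E. Demler, Unstable Avoided Crossing in Coupled Spinor Condensates, Phys. Rev. Lett. {\bf 113}, 065303 (2014).

\bibitem{Wacker15}
L. Wacker {\it et al.}, Tunable dual-species Bose-Einstein condensates of $^{39}$K and $^{87}$Rb, Phys. Rev. A {\bf 92}, 053602 (2015).

\bibitem{noteu}
The value was measured with both species in $|F=1,m_F=-1\rangle$. Our numbers are therefore indicative. Equation (\ref{G23}) covers the case $u_\up\neq u_\dn$.

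\bibitem{Guijarro18}
G. Guijarro, A. Pricoupenko, G. E. Astrakharchik, J. Boronat, and D. S. Petrov, One-dimensional three-boson problem with two- and three-body interactions, Phys. Rev. A {\bf 97}, 061605(R) (2018).

\end{thebibliography}
\end{document}
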